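\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{bezout}{B\'ezout's inequality}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\lcm}{lcm}

\title[Simultaneous linear forms in logarithms]{Simultaneous lower bounds for linear forms in logarithms from a single determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Linear forms in logarithms, simultaneous approximation, Schneider's method, interpolation determinant, multiplicity lemma}

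\begin{document}

\begin{abstract}
Let $k$ be a number field embedded in $\C_p$, with $p$ prime or $p=\infty$, and let $u_1,\dots,u_n$ be logarithms of elements of $k$. Gaudron obtained an explicit lower bound for the largest of several numbers $|\beta_{i,0}+\beta_{i,1}u_1+\dots+\beta_{i,n}u_n|_p$ with $\beta_{i,j}\in k$. We give a short proof of his theorem, in which the constant $(4n)^{91n^2}$ drops to at most $(5n)^{25n}$. If all these numbers were very small, an invertible matrix of small height would lie too close to a matrix of at most half its rank. The proof uses no Siegel lemma, no slope theory and no extrapolation, and the required multiplicity lemma is proved directly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this text is the size of $\max_{1\le i\le t}|\Lambda_i|_p$, where
\[
\Lambda_i=\beta_{i,0}+\beta_{i,1}u_1+\dots+\beta_{i,n}u_n
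\]
and where the $\beta_{i,j}$ and the $e^{u_j}$ lie in a number field $k\subset\C_p$. Here $p$ is a prime number or $\infty$, and $\C_\infty=\C$.

Several independent forms admit a better lower bound than a single one. In the complex case this was studied by Ramachandra~\cite{Ram} and Loxton~\cite{Lox} and, on general commutative groups, by Philippon \& Waldschmidt~\cite{PW2} and Hirata-Kohno~\cite{HK}. Dong~\cite{Dong} treated homogeneous $p$-adic forms with integer coefficients. Gaudron~\cite[th\'eor\`eme~2.1]{Gau} then proved a completely explicit bound, valid for every $t$, every $p$ and arbitrary algebraic coefficients. Our purpose is to give a simple proof of that theorem.

The full statement is in \S\ref{sec:main}. The following special case shows its shape. We write $h$ for the absolute logarithmic Weil height and $[x]$ for the integer part of $x$.

\begin{theo}\label{th:intro}
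Let $k\subset\C$ be a number field of degree $D$. Let $u_1,\dots,u_n\in\C$ be linearly independent over $\Q$, with $\alpha_j=e^{u_j}\in k$. Let the $\beta_{i,j}\in k$ be such that $(\beta_{i,j})_{1\le i\le t,\,1\le j\le n}$ has rank $t\ge1$. Let $\fe\ge e$, $a$ and $b$ satisfy
\[
\log a\ge\max_j\{h(\alpha_j),\fe|u_j|/D\},\qquad \log b\ge D\max_{i,j}\{1,h(\beta_{i,j})\},
\]
and put $\fa=\bigl[\frac{D}{\log\fe}\log\bigl(e+\frac{D}{\log\fe}+\log a\bigr)\bigr]+1$. Then
\[
\log\max_{1\le i\le t}|\Lambda_i|\ge-(5n)^{21+4n/t}\,\fa^{1/t}(\log b+\fa\log\fe)\Bigl(1+\frac{D\log a}{\log\fe}\Bigr)^{n/t}.
\]
\end{theo}

The proof in \cite{Gau} follows Baker's method on $\mathbf G_{\rm a}^t\times\mathbf G_{\rm m}^n$. It uses adelic slopes, an absolute Siegel lemma deduced from Zhang's theorem on successive minima, Philippon's multiplicity estimate, complex and $p$-adic interpolation lemmas, and two different extrapolations, according as the situation is periodic or not. We work instead on $\mathbf G_{\rm a}^n\times\mathbf G_{\rm m}$, where one determinant suffices. Apart from textbook facts, the only result quoted without proof is a weak lower bound for the height of an algebraic number. It is needed only when the $u_j$ are linearly dependent over $\Q$.

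The method owes most to Waldschmidt. For one complex form, the passage to the dual of Hirata-Kohno's construction, which is a form of Schneider's method, is the subject of~\cite{W91}. From \cite{W93} and \cite[Chapters~7 and~9]{W00} we take the observation that the functions involved are polynomial in all variables but one, and the idea of restricting to a suitable subspace. That subspace plays the part of the obstructing subgroup of~\cite{PW1}. Interpolation determinants are due to Laurent~\cite{Lau}, and for $n=1$ our matrix is essentially that of Nesterenko \& Waldschmidt~\cite{NW}. Our contribution lies mainly in Proposition~\ref{prop:mult}. For any $t$, a single counting inequality selects a subspace on which B\'ezout's inequality shows that the matrix has full rank, and the periodic case takes a few lines. The analytic part then reduces to truncating the exponential series, in the same way for all~$p$.

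\section{Main statement}\label{sec:main}

\subsection{}\label{sec:data}
Let $p$ be a prime number or $\infty$, and let $|\cdot|=|\cdot|_p$ be the usual absolute value of $\C_p$. Put $r_p=p^{-1/(p-1)}$ and $\epsilon=0$ if $p$ is prime, and put $r_\infty=\infty$ and $\epsilon=1$ otherwise. The exponential series converges for $|z|<r_p$.

Let $k\subset\C_p$ be a number field of degree $D$. Let $u=(u_1,\dots,u_n)\in\C_p^n$ satisfy $|u_j|<r_p$ and $\alpha_j=e^{u_j}\in k$ for all $j$. Let $1\le t\le n$, let $\beta=(\beta_{i,j})_{1\le i\le t,\,0\le j\le n}$ have entries in $k$, and define the $\Lambda_i$ as above. Let $\mathsf T_u$ be the smallest subspace of $\Q^n$ whose $\C_p$-span contains $u$. Let $W_0\subset k^n$ be the kernel of $(\beta_{i,j})_{i,j\ge1}$, and put
\[
s=\dim\mathsf T_u-\dim\bigl(W_0\cap(\mathsf T_u\otimes k)\bigr).
\]
If $s=0$, then $\Lambda_i=\beta_{i,0}$, and Liouville's inequality gives $\log|\Lambda_i|\ge-Dh(\beta_{i,0})$ whenever $\Lambda_i\neq0$. We therefore assume $s\ge1$.

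\begin{theo}\label{th:main}
Let $(u_i)_{i\in I}$ be a maximal $\Q$-linearly independent subfamily of $u_1,\dots,u_n$. Let $\fe\ge e$. If $p$ is prime, assume that $\fe|u_i|\le r_p$ for $i\in I$. Let $a_1,\dots,a_n,b$ satisfy
\[
\log a_j\ge\max\{h(\alpha_j),\epsilon\fe|u_j|/D\},\qquad\log b\ge D\max_{i,j}\{1,h(\beta_{i,j})\},
\]
and put
\[
\fa=\Bigl[\frac{D}{\log\fe}\log\Bigl(e+\frac{D}{\log\fe}+\max_{1\le j\le n}\log a_j\Bigr)\Bigr]+1.
\]
Then the $\Lambda_i$ are not all zero, and
\[
\log\max_{1\le i\le t}|\Lambda_i|\ge-(5n)^{21+4n/s}\,\fa^{1/s}(\log b+\fa\log\fe+D\log\log\fe)\prod_{i\in I}\Bigl(1+\frac{D\log a_i}{\log\fe}\Bigr)^{1/s}.
\]
If $I=\{1,\dots,n\}$, the term $D\log\log\fe$ may be omitted.
\end{theo}

Theorem~\ref{th:intro} is the case $p=\infty$, $I=\{1,\dots,n\}$, $s=t$ and $a_j=a$.

\subsection{Comments}
\begin{enumerate}
\item[1)] Theorem~\ref{th:main} contains \cite[th\'eor\`eme~2.1]{Gau}. There the $p$-adic hypothesis is the stronger one $\fe|u_i|\le r_p^2$, the integer $\fa$ is defined with $\sum_j\log a_j$ in place of the maximum, and the constant is $(4n)^{91n^2}\ge(5n)^{25n}\ge(5n)^{21+4n/s}$. Likewise Theorem~\ref{th:intro} contains \cite[th\'eor\`eme~1.1]{Gau}. A variant for $s=1$, which \cite{Gau} records separately from these two theorems, is not considered here.
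\item[2)] The constant is $n^{O(n/s)}$ for $n\ge2$, although no Kummer descent is used. In the complex case, for multiplicatively independent $\alpha_j$, Loxton~\cite{Lox} had $(16n)^{200n}$.
\item[3)] Baker's qualitative theorem is not used. The non-vanishing comes out of the proof.
\end{enumerate}

The proof occupies \S\ref{sec:proof}. It is preceded by some standard estimates and by the multiplicity lemma.

\section{Heights and binomial polynomials}

\subsection{Heights}
Let $\iota$ run over all embeddings $k\to\C_q$, with $q$ prime or $\infty$. There are $D$ of them for each $q$. For a finite family $\mathbf x=(x_i)$ of elements of $k$, put
\[
\|\mathbf x\|_\iota=\max_i\{1,|\iota x_i|_q\},\qquad h(\mathbf x)=\frac1D\sum_\iota\log\|\mathbf x\|_\iota.
\]
The height of a union of families is at most the sum of their heights. The length of a polynomial is the sum of the absolute values of its coefficients. If each member of $\mathbf y$ is the value at $\mathbf x$ of a polynomial over $\Z$ of degree at most $\delta$ and length at most $N$, where $N\geq1$, then
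\begin{equation}\label{eq:poly}
h(\mathbf y)\le\delta h(\mathbf x)+\log N.
\end{equation}
The product formula gives Liouville's inequality
\begin{equation}\label{eq:liou}
e^{-Dh(x)}\le|x|\le e^{Dh(x)}\qquad(x\in k^\times).
\end{equation}

\begin{lemm}\label{lem:small}
Let $x\in\C_p$ satisfy $0<|x|<r_p$ and $e^x\in k$.
\begin{enumerate}
\item[(a)] If $e^x$ is a root of unity, then $p=\infty$, $x\in2\pi i\Q$ and $|x|\ge D^{-2}$.
\item[(b)] Otherwise $h(e^x)\ge1/(11D^3)$.
\end{enumerate}
\end{lemm}

\begin{proof}
The $p$-adic exponential is an injective homomorphism on $|z|<r_p$, so $p=\infty$ in case~(a). The order $N$ of $e^x$ then satisfies $\sqrt{N/2}\le\varphi(N)\le D$, and $|x|\ge2\pi/N$. Part~(b) is the classical bound \cite[Theorem~3.16]{W00}, valid for every non-zero algebraic number of degree at most $D$ that is not a root of unity.
\end{proof}

\subsection{Binomial polynomials}\label{sec:binom}
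The following polynomials go back to Fel'dman, Baker and Matveev; see \cite[\S4]{NW}. Fix an integer $H\ge1$ and put $d=\lcm(1,\dots,H)$, so that $d\le4^H$ by Chebyshev's estimate. For $i=i'H+i''$ with $i'\ge0$ and $0\le i''<H$, put
\[
\Delta_i(X)=\binom XH^{i'}\binom X{i''}.
\]
This polynomial has degree $i$.

\begin{lemm}\label{lem:binom}
For $\lambda\in\Z$ we have $\Delta_i(\lambda+dX)\in\Z[X]$. For complex $x$ we have $|\Delta_i(x)|_\infty\le e^{i+H}(1+|x|_\infty/H)^i$.
\end{lemm}

\begin{proof}
Let $1\le j\le H$. The polynomial $\binom{dX}{j}=\frac{dX}{j}\prod_{0<l<j}\bigl(\frac{dX}{l}-1\bigr)$ has integer coefficients. Hence so does $\binom{\lambda+dX}{j}=\sum_{l=0}^j\binom{\lambda}{j-l}\binom{dX}{l}$. For the second assertion, multiply the inequalities $\bigl|\binom xj\bigr|_\infty\le(|x|_\infty+H)^j/j!\le e^H(1+|x|_\infty/H)^j$.
\end{proof}

\section{Multiplicity lemma}\label{sec:mult}

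\subsection{}
Consider the group $\C_p^n\times\C_p^\times$, with coordinates $(X,Y)$, and its points
\[
\gamma_\lambda=(\lambda,\alpha^\lambda),\qquad\alpha^\lambda=\alpha_1^{\lambda_1}\cdots\alpha_n^{\lambda_n}\qquad(\lambda\in\Z^n).
\]
We identify $(x,y)\in\C_p^n\times\C_p$ with the invariant derivation $\sum_jx_j\,\partial/\partial X_j+yY\,\partial/\partial Y$. Every tangent space thus becomes a subspace of $\C_p^n\times\C_p$. Given vectors $w_1,\dots,w_r$ and $\sigma\in\N^r$, we write $\partial^\sigma$ for the operator $w_1^{\sigma_1}\cdots w_r^{\sigma_r}$.

Let $W\subset\C_p^n\times\C_p$ be a subspace of dimension $t$ that does not contain $(0,1)$. For a subspace $V\subset\C_p^n$ put $W_V=W\cap(V\times\C_p)$. Let $S,K,T$ be positive integers with $K\le T$, and let $\Pi\subset\{0,\dots,T-1\}^n$. A \emph{period} is a non-zero $\omega\in\Pi-\Pi$ such that $\alpha^\omega$ is a root of unity.

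\begin{prop}\label{prop:mult}
Assume that
\begin{enumerate}
\item[(a)] $K^t\card\Pi>(n+1)ST^n$;
\item[(b)] any two periods are proportional, and $(\omega,0)\notin W$ for every period $\omega$.
\end{enumerate}
Then there is a subspace $V\ne0$, spanned by elements of $\Pi-\Pi$, with the following property. Let $w_1,\dots,w_r$ be a basis of $W_V$. Let $P$ be a polynomial function on $V\times\C_p$, of total degree at most $T$ in $X$ and of degree at most $S$ in $Y$. Suppose that $\partial^\sigma P(\gamma_\lambda)=0$ whenever $\sigma_1,\dots,\sigma_r\le(n+1)K$ and $\lambda$ is a sum of $n+1$ elements of $V\cap(\Pi-\Pi)$. Then $P=0$.
\end{prop}

The descending chain in the proof is the usual device of zero estimates \cite{MW,Phi}, and the length computation is an easy form of a lemma of W\"ustholz~\cite{Wus}. No result of these papers is used. We need only the following classical fact, whose proof we recall.

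\begin{bezout}
Let $x_1,\dots,x_N$ be distinct isolated zeros of an ideal $\fI$ of polynomials in $m\ge1$ variables over $\C_p$, and let $\mu=\sum_i\dim_{\C_p}\cO_{x_i}/\fI$. If $\fI$ is generated in degree at most $T$, then $\mu\le T^m$. If $\fI$ has generators of total degree at most $T$ in the first $m-1$ variables and of degree at most $S$ in the last, then $\mu\le mST^{m-1}$.
\end{bezout}

\begin{proof}
General linear combinations $f_1,\dots,f_m$ of the generators still have the $x_i$ as isolated zeros. They therefore form a regular sequence in $\cO=\prod_i\cO_{x_i}$. Let $\mathcal P_l$ be the space of polynomials obeying $l$ times the degree bounds, and let $\chi_j(l)$ be the dimension of its image in $\cO/(f_1,\dots,f_j)$. Multiplication by $f_j$ is injective modulo $f_1,\dots,f_{j-1}$, so $\chi_j(l)\le\chi_{j-1}(l)-\chi_{j-1}(l-1)$. Also $\chi_m(l)\ge\mu$ for large $l$. Summing $m$ times gives $\dim\mathcal P_l\ge(\mu+o(1))l^m/m!$. In the two cases, $\dim\mathcal P_l$ is asymptotic to $T^ml^m/m!$ and to $ST^{m-1}l^m/(m-1)!$ respectively.
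\end{proof}

\subsection{Proof of Proposition~\ref{prop:mult}}

\subsubsection*{Choice of $V$}
Let $\nu(V)$ be the largest number of points of $\Pi$ in one coset of $V$. Call $V$ \emph{crowded} if
\begin{equation}\label{eq:crowd}
\nu(V)\,K^{\dim W_V}>(n+1)\,S\,T^{\dim V}.
\end{equation}
The whole space is crowded by~(a), and the zero space is not. Take a crowded $V$ of least dimension $v$. Translate $\nu(V)$ points of $\Pi$ lying in one coset so that one of them becomes $0$. This gives a set $\Sigma\subset V$ with $0\in\Sigma$, $\card\Sigma=\nu(V)$ and $\Sigma-\Sigma\subset\Pi-\Pi$.

Let $V'$ be the span of $\Sigma$. Then $\nu(V')\ge\nu(V)$ and $\dim W_V-\dim W_{V'}\le v-\dim V'$. As $K\le T$, the space $V'$ is crowded. So $\Sigma$ spans $V$.

\subsubsection*{A subvariety}
Suppose that some $P\ne0$ satisfies the vanishing conditions, and work in the group $G=V\times\C_p^\times$. For $0\le j\le n+1$, let $\fI_j$ be the ideal generated by the functions $g\mapsto(\partial^\sigma P)(\gamma_\lambda g)$, where all $\sigma_i\le jK$ and $\lambda$ is a sum of $j$ elements of $\Sigma$. These generators obey the same degree bounds as $P$.

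The zero sets $Z_0\supset\dots\supset Z_{n+1}$ of these ideals contain the identity and have dimension at most $v\le n$. Hence two consecutive ones, $Z_j$ and $Z_{j+1}$, have the same dimension $\delta\le v$. Let $C$ be an irreducible component of $Z_{j+1}$ of dimension $\delta$. For each generator $f$ of $\fI_j$,
\begin{equation}\label{eq:van}
\partial^\sigma f=0\ \text{ on }\gamma_\lambda C\qquad(\lambda\in\Sigma,\ \ \sigma_1,\dots,\sigma_r\le K).
\end{equation}
In particular the translates $\gamma_\lambda C$, $\lambda\in\Sigma$, are components of $Z_j$. Let $N$ be the number of distinct ones.

Fix a smooth point $g_0=(x_0,y_0)$ of $C$, with tangent space $\ft$. Put $\delta'=\dim(W\cap\ft)$ and $\kappa=r-\delta'$. After renumbering, $w_1,\dots,w_\kappa$ are linearly independent modulo $\ft$.

\subsubsection*{Counting the translates}
We claim that
\begin{equation}\label{eq:count}
NK^\kappa\le\begin{cases}T^{v+1-\delta}&\text{if }(0,1)\in\ft,\\(n+1)ST^{v-\delta}&\text{if }(0,1)\notin\ft.\end{cases}
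\end{equation}
Choose a subgroup $F\subset G$ whose Lie algebra is complementary to $\ft$. We can take $F=V''\times\{1\}$ in the first case and $F=V''\times\C_p^\times$ in the second, with $V''$ a subspace of $V$.

On each translate, consider the smooth points at which the tangent space is complementary to the Lie algebra of $F$ and meets the span of $w_1,\dots,w_\kappa$ only in $0$. They form a non-empty Zariski open set. It stays non-empty when the other components of $Z_j$ are removed, and its projection to $G/F$ is \'etale, so has dense open image. Hence a general coset $F'$ of $F$ meets all these $N$ open sets. We obtain $N$ distinct isolated points $g$ of $Z_j\cap F'$. As $\dim F'=v+1-\delta$, the claim follows from B\'ezout's inequality on $F'$ once we show that $\dim\cO_{F',g}/\fI_j\ge K^\kappa$.

Let $\phi(z')$, with $z'=(z_1',\dots,z_\delta')$, be a formal parametrisation of the translate through $g$. The map
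\[
(z',z)\longmapsto\phi(z')\exp(z_1w_1+\dots+z_\kappa w_\kappa)
\]
has injective differential, so it induces a surjection $\widehat\cO_{G,g}\to\C_p[[z',z]]$. By \eqref{eq:van} and Taylor's formula, $\fI_j$ is sent into $(z_1^K,\dots,z_\kappa^K)$. By transversality, the images of the $\delta$ equations of $F'$ form, together with $z$, a system of coordinates. So $\cO_{F',g}/\fI_j$ surjects onto $\C_p[[z]]/(z_1^K,\dots,z_\kappa^K)$. This proves~\eqref{eq:count}.

\subsubsection*{Coincidences between translates}
Let $\omega\in\Sigma-\Sigma$ satisfy $\gamma_\omega C=C$, and put $\zeta=\alpha^\omega$. A polynomial that vanishes on $C$ vanishes at $(x_0+l\omega,y_0\zeta^l)$ for all $l\in\N$. If $\zeta$ is a root of unity, it follows that $C$ contains the line $(x_0+\C_p\omega)\times\{y_0\}$. Otherwise the sequences $l\mapsto l^i\zeta^{i'l}$, for $i,i'\in\N$, are linearly independent, so $C$ contains $(x_0+\C_p\omega)\times\C_p^\times$. Thus
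\begin{equation}\label{eq:stab}
(\omega,0)\in\ft,\quad\text{and}\quad(0,1)\in\ft\ \text{ if $\alpha^\omega$ is not a root of unity.}
\end{equation}
Let $m$ be the largest number of $\lambda\in\Sigma$ that give the same translate, so that $\nu(V)\le Nm$.

If $(0,1)\in\ft$, then $\ft=V'\times\C_p$ with $\dim V'=\delta-1<v$ and $\dim W_{V'}=\delta'$. By \eqref{eq:stab} we have $m\le\nu(V')$. Since $V'$ is not crowded, $mK^{\delta'}\le(n+1)ST^{\delta-1}$.

If $(0,1)\notin\ft$, then $mK^{\delta'}\le T^\delta$. This is clear when $m=1$. When $m>1$, two distinct elements that give the same translate differ by a period $\omega$ with $(\omega,0)\in\ft$, by~\eqref{eq:stab}. By~(b), such elements are collinear, so $m\le T$; and $\ft\not\subset W$, so $\delta'\le\delta-1$.

In both cases \eqref{eq:count} gives $\nu(V)K^r\le(NK^\kappa)(mK^{\delta'})\le(n+1)ST^v$. This contradicts~\eqref{eq:crowd}.\qed

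\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\subsection{Outline of the proof}
We first reduce to independent logarithms and independent forms. The coefficients of the forms span a space $W$, and Proposition~\ref{prop:mult} provides an invertible matrix $M$ over $k$. Its entries are derivatives along $W$ of functions $\Delta(X)Y^m$ at points $\gamma_\lambda$. These points lie on the graph $Y=e^{u\cdot X}$, and $W$ is almost tangent to this graph if the $\Lambda_i$ are small. So $M$ hardly changes when $Y^m$ is replaced by a Taylor polynomial of $e^{mu\cdot X}$. The resulting polynomials have large degree only in the variable $u\cdot X$, so they span a small space. Hence $\det M$ is smaller than Liouville's inequality allows.

\subsection{Reductions and choice of parameters}
We shall prove the following statement, in the notation of \S\ref{sec:data}. Here $h(\beta)$ is the height of the family of all the $\beta_{i,j}$.

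\begin{theo}\label{th:red}
Suppose that $u_1,\dots,u_n$ are linearly independent over $\Q$ and that $(\beta_{i,j})_{i,j\ge1}$ has rank $t$. Let $\fe\ge e$ and $\ell=\log\fe$. Let $A_1,\dots,A_n\ge1$ satisfy $Dh(\alpha_j)\le A_j\ell$. Assume that $\fe|u_j|\le A_j\ell$ if $p=\infty$, and that $\fe|u_j|\le r_p$ otherwise. Let $c\ge(5n)^4$, and let $S\ge c$, $K$, $H$ be positive integers such that
\begin{equation}\label{eq:hyp}
K^t>(n+1)c^nSA_1\cdots A_n,\qquad cD\log K\le S\ell,\qquad cDh(\beta)\le SH\ell.
\end{equation}
Then $\max_i|\Lambda_i|\ge\fe^{-SKH}$.
\end{theo}

\begin{proof}[Deduction of Theorem~\ref{th:main}]
Put $\ell=\log\fe$, $c=(5n)^4$ and $Q=e+D/\ell+\max_j\log a_j$, so that $D\log Q\le\fa\ell$. Put $B=\log b+\fa\ell+D\log\ell$, omitting the last term if $I=\{1,\dots,n\}$. Write $u_j=\sum_{i\in I}\theta_{j,i}u_i$ with $\theta_{j,i}\in\Q$. We first show that
\begin{equation}\label{eq:theta}
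Dh(\theta)\le9n^3B.
\end{equation}
The argument is standard; compare \cite[Lemma~7.19]{W00}. If $I=\{1,\dots,n\}$, then $h(\theta)=0$.

Otherwise let $j\notin I$. Let $\sum_{i\in I\cup\{j\}}\nu_iu_i=0$ be the relation with coprime integer coefficients, which is unique up to sign. Put $\nu=\max_i|\nu_i|_\infty$, so that row $j$ of $\theta$ has height $\log\nu$. Let $N=\lceil22nD^4Q\rceil$. Since $D\le Q\ell$ and $Q\ge e$, we have $N\le(Q\ell)^{9n}$. Dirichlet's theorem gives integers $\mu_i$ and $m$ with $1\le m\le N^n$ and $|\mu_i-m\nu_i/\nu|_\infty<1/N$. The number $x=\sum\mu_iu_i=\sum(\mu_i-m\nu_i/\nu)u_i$ satisfies $e^x\in k$ and
\[
h(e^x)+\epsilon|x|\le\frac1N\sum_{i=1}^n\bigl(h(\alpha_i)+\epsilon|u_i|\bigr)<\frac{2nDQ}{N}\le\frac1{11D^3}.
\]
By Lemma~\ref{lem:small}, $x=0$. So $(\mu_i)$ is an integer multiple of $(\nu_i)$. At an index where $\nu_i=\pm\nu$ we have $\mu_i=\pm m$. Hence $\nu\le m\le N^n$ and $D\log\nu\le9n^2D\log(Q\ell)\le9n^2B$. Summing over $j$ gives~\eqref{eq:theta}.

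Now express the $\Lambda_i$ in terms of $1$ and $(u_i)_{i\in I}$. The columns of $\theta$ form a basis of $\mathsf T_u$, so the new linear parts have rank $s$. Keep $s$ forms with independent linear parts. We have $Dh(\beta)\le2n^2B$, so by \eqref{eq:poly} their coefficients $\beta'$ satisfy
\[
Dh(\beta')\le2Dh(\beta)+2Dh(\theta)+D\log n\le23n^3B\le cB.
\]
We apply Theorem~\ref{th:red} to these $s$ forms in $\card I\le n$ logarithms. Put $A_i=1+(D\log a_i)/\ell$ and $\Omega=\fa\prod_{i\in I}A_i$, and take
\[
S=c^2\fa,\qquad K=\bigl\lceil(c^{n+3}\Omega)^{1/s}\bigr\rceil,\qquad H=\lceil B/(\fa\ell)\rceil.
\]
The first and third conditions of \eqref{eq:hyp} are immediate. Since $\fa$ and the $A_i$ are at most $Q^2$, we have $K\le2c^{n+3}Q^{2n+2}$. So $\log K\le9n\sqrt c\,\log Q\le c\log Q$, which gives the second condition. Finally $B\ge\fa\ell$, and therefore
\[
SKH\ell\le4c^{2+(n+3)/s}B\,\Omega^{1/s}\le(5n)^{21+4n/s}B\,\Omega^{1/s}.\qedhere
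\]
\end{proof}

It remains to prove Theorem~\ref{th:red}.

\subsection{Preparations}
Put $T=KH$ and $U=ST\ell/c$. The hypotheses give
\begin{equation}\label{eq:basic}
K>c,\quad K^n\ge4nSA_1\cdots A_n,\quad DT\log K\le U,\quad DKh(\beta)\le U,\quad 1\le\ell\le U.
\end{equation}
We use these inequalities freely. \emph{Suppose, for a contradiction, that} $\max_i|\Lambda_i|<\fe^{-ST}=e^{-cU}$.

Let $W\subset\C_p^n\times\C_p$ be spanned by the vectors $\mathbf b_i=(\beta_i,-\beta_{i,0})$, where $\beta_i=(\beta_{i,1},\dots,\beta_{i,n})$. It has dimension $t$ and does not contain $(0,1)$.

\begin{lemm}\label{lem:tangent}
For $(x,y)\in W$ we have $|u\cdot x-y|\le e^{(1-c)U}\max_j|x_j|$.
\end{lemm}

\begin{proof}
If $(x,y)=\sum_i\mu_i\mathbf b_i$, then $u\cdot x-y=\sum_i\mu_i\Lambda_i$. By Cramer's rule, each $\mu_i$ is a sum of $t$ terms, each equal to some $\pm x_j$ times a quotient of two minors of $\beta$. By \eqref{eq:poly}, a minor has height at most $nh(\beta)+\log n!\le2nU/(DK)$. So \eqref{eq:liou} gives $\sum_i|\mu_i|\le n^2e^{4nU/K}\max_j|x_j|\le e^U\max_j|x_j|$.
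\end{proof}

\subsection{Construction of a matrix}
Let
\[
\Pi=\{\lambda\in\Z^n\,;\ 0\le\lambda_j<T/(cA_j)\text{ for all }j\}.
\]
Then $\card\Pi\ge T^n/(c^nA_1\cdots A_n)$, so \eqref{eq:hyp} gives hypothesis~(a) of Proposition~\ref{prop:mult}. If $\omega$ is a period, Lemma~\ref{lem:small}(a) shows that $p=\infty$, $u\cdot\omega\in2\pi i\Q$ and $|u\cdot\omega|\ge D^{-2}$. Since the $u_j$ are independent, any two periods are proportional. If $(\omega,0)$ were in $W$, Lemma~\ref{lem:tangent} would give $1\le D^2Te^{(1-c)U}\le e^{(3-c)U}$, which is false. So (b) holds too.

Let $V$ be the subspace given by the proposition. It has a basis $\omega_1,\dots,\omega_v$ in $\Pi-\Pi$.

\begin{lemm}\label{lem:basis}
The space $W_V$ has a basis $w_1,\dots,w_r$ in $k^{n+1}$ whose family $w$ of coordinates satisfies $DKh(w)\le4nU$.
\end{lemm}

\begin{proof}
Sending a relation $\sum_i\mu_i\beta_i+\sum_j\mu_j'\omega_j=0$ to $\sum_i\mu_i\mathbf b_i$ identifies the space of such relations with $W_V$. By Cramer's rule this space has a basis whose non-zero entries are, up to sign, minors of the matrix with columns $\beta_i$ and $\omega_j$. The resulting coordinates $w$ are polynomials over $\Z$ in $\beta$, of degree at most $n+1$ and length at most $n\cdot n!\,T^n\le(nT)^n\le K^{2nH}$. Apply~\eqref{eq:poly}.
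\end{proof}

Renumber the coordinates so that $X_1,\dots,X_v$ restrict to coordinates on $V$. For $\tau\in\N^v$ put $\Delta_\tau(X)=\prod_{j\le v}\Delta_{\tau_j}(X_j)$, with the polynomials of \S\ref{sec:binom}. For a multi-index $\tau$, let $|\tau|$ be the sum of its entries. The functions $\Delta_\tau(X)Y^m$ with $|\tau|\le T$ and $0\le m<S$ are linearly independent on $V\times\C_p$. Their number is
\[
L=S\binom{T+v}{v}.
\]
By Proposition~\ref{prop:mult}, we can choose $L$ of the pairs $(\lambda,\sigma)$ occurring there so that the $L\times L$ matrix
\[
M=\Bigl(\partial^\sigma\bigl(\Delta_\tau(X)Y^m\bigr)(\gamma_\lambda)\Bigr)_{(\tau,m),(\lambda,\sigma)}
\]
is invertible. These pairs satisfy
\begin{equation}\label{eq:range}
\lambda\in V\cap\Z^n,\qquad|\lambda_j|_\infty\le\frac{2nT}{cA_j}\le T-1,\qquad|\sigma|\le2n^2K\le K^2.
\end{equation}
Write $z_1w_1+\dots+z_rw_r=(x(z),y(z))$. The entries of $M$ are the elements of $k$ given by
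\begin{equation}\label{eq:entry}
\Bigl(\frac{\partial}{\partial z}\Bigr)^{\sigma}\Bigl(\Delta_\tau(\lambda+x(z))\,\alpha^{m\lambda}e^{my(z)}\Bigr)\Big|_{z=0}.
\end{equation}

\subsection{Arithmetic estimates}
For each embedding $\iota:k\to\C_q$ define a radius $\rho_\iota$ and a number $R_\iota\ge1$ by
\begin{align*}
\rho_\iota&=K^{-n}/\|w\|_\iota,&R_\iota&=(K^2/\rho_\iota)^{2n^2K}&&\text{if }q=\infty,\\
\rho_\iota&=|d|_q/\|w\|_\iota,&R_\iota&=(1/\rho_\iota)^{2n^2K}&&\text{if }q\ne\infty.
\end{align*}
By \eqref{eq:range}, $|\sigma!|_q\,\rho_\iota^{-|\sigma|}\le R_\iota$. Let $f$ be a power series that converges on the polydisc $\mathcal D_\iota=\{z\in\C_q^r\,;\ |z_i|_q\le\rho_\iota\}$. Cauchy's inequality, which holds over every $\C_q$, gives
\begin{equation}\label{eq:cauchy}
|(\partial/\partial z)^\sigma f(0)|_q\le R_\iota\sup_{\mathcal D_\iota}|f|_q.
\end{equation}
Lemma~\ref{lem:basis} and the bound $d\le K^H$ give
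\begin{equation}\label{eq:sumR}
\sum_\iota\log R_\iota=2n^2DK\bigl(h(w)+\log d+(n+2)\log K\bigr)\le16n^3U.
\end{equation}

Let $z\in\mathcal D_\iota$, and embed the coefficients of $x(z)$ and $y(z)$ by $\iota$. If $q\ne\infty$, Lemma~\ref{lem:binom} gives
\begin{equation}\label{eq:ultra}
|x_j(z)|_q\le|d|_q,\qquad|\Delta_\tau(\lambda+x(z))|_q\le1.
\end{equation}
If $q=\infty$, then \eqref{eq:basic}, \eqref{eq:range} and the same lemma give
\begin{equation}\label{eq:arch}
|x_j(z)|_\infty,\ |y(z)|_\infty\le\frac1{SA_1\cdots A_n},\qquad|\Delta_\tau(\lambda+x(z))|_\infty\le e^{T+nH}(1+K)^T\le K^{2T}.
\end{equation}

\begin{prop}\label{prop:height}
The family of entries of $M$ satisfies $Dh(M)\le23n^3U$.
\end{prop}

\begin{proof}
By \eqref{eq:range}, the factors $\alpha^{m\lambda}$ in \eqref{eq:entry} contribute to $Dh(M)$ at most
\[
\sum_{j=1}^n\frac{2nST}{cA_j}\,D\bigl(h(\alpha_j)+h(\alpha_j^{-1})\bigr)\le4n^2U.
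\]
Let $\mu$ be an entry with this factor removed. Substitute $dz$ for $z$ and apply Lemma~\ref{lem:binom}. This shows that $d^{|\sigma|}\mu$ is a polynomial over $\Z$ in $w$ of degree at most $|\sigma|$. So $|\iota\mu|_q\le R_\iota$ if $q\ne\infty$. If $q=\infty$, then \eqref{eq:cauchy} and \eqref{eq:arch} give $|\iota\mu|_\infty\le eK^{2T}R_\iota$. By \eqref{eq:sumR}, $Dh(M)\le(4n^2+16n^3+3)U$.
\end{proof}

\subsection{Approximation by a matrix of small rank}
From now on $\iota$ is the given embedding $k\subset\C_p$. Put
\[
R=e^{23n^3U},\qquad\varepsilon=e^{-cU/(4n)},\qquad J=\Bigl\lceil\frac{ST}{4n}\Bigr\rceil,\qquad E(X)=\sum_{0\le i<J}\frac{X^i}{i!}.
\]
Then $\fe^{-J}\le\varepsilon$ and $e^{(1-c)U}\le\varepsilon<1/2\le r_p$. Define $M'$ like $M$, with the polynomial $\Delta_\tau(X)E(mu\cdot X)$ in place of $\Delta_\tau(X)Y^m$.

\begin{prop}\label{prop:approx}
The matrix $M'$ has rank at most $L/2$, and the entries of $M-M'$ have absolute value at most $R\varepsilon$.
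\end{prop}

\begin{proof}
The linear form $u\cdot X$ is non-zero on $V$, because $V$ contains a non-zero integer vector. Take it as the first of a system of linear coordinates on $V$. Each $\Delta_\tau(X)E(mu\cdot X)$ has degree less than $T+J$ in this coordinate and total degree at most $T$ in the other $v-1$. The rows of $M'$ are the images of these functions on $V$ under one linear map. Since $S\ge8n$, we have $T+J\le ST/(2n)$. So the rank is at most
\[
(T+J)\binom{T+v-1}{v-1}=\frac{v(T+J)}{S(T+v)}\,L\le\frac L2.
\]

For $z\in\mathcal D_\iota$ put $\xi=mu\cdot(\lambda+x(z))$ and $\eta=m(y(z)-u\cdot x(z))$. Lemma~\ref{lem:tangent}, with \eqref{eq:ultra} or \eqref{eq:arch}, gives $|\eta|\le\varepsilon$. Hence $|e^\eta-1|\le2\varepsilon$. If $p=\infty$, then
\[
\fe|\xi|\le\sum_{j=1}^nA_j\ell\,\bigl(S|\lambda_j|+S|x_j(z)|\bigr)\le2n^2U+n\ell\le3n^2U.
\]
If $p\ne\infty$, then $\fe|\xi|\le r_p$ and $|i!|\ge r_p^i$. In both cases
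\[
|\xi^i/i!|\le e^{3n^2U}\fe^{-i}\qquad(i\ge0).
\]
Thus $\alpha^{m\lambda}e^{my(z)}=e^\xi e^\eta$ converges on $\mathcal D_\iota$, and there
\[
|\alpha^{m\lambda}e^{my(z)}-E(\xi)|\le|e^\xi|\,|e^\eta-1|+|e^\xi-E(\xi)|\le e^{3n^2U}(4\varepsilon+2\fe^{-J})\le6e^{3n^2U}\varepsilon.
\]
Multiply by $\Delta_\tau(\lambda+x(z))$ and apply \eqref{eq:cauchy}. By \eqref{eq:entry} and \eqref{eq:sumR}, each entry of $M-M'$ has absolute value at most
\[
6K^{2T}R_\iota e^{3n^2U}\varepsilon\le e^{(4+16n^3+3n^2)U}\varepsilon\le R\varepsilon.\qedhere
\]
\end{proof}

\subsection{Conclusion}
By Proposition~\ref{prop:height} the entries of $M$ have absolute value at most $R$, so those of $M'$ have absolute value at most $2R$. Expand $\det(M'+(M-M'))$ by multilinearity in the rows. Among the $2^L$ determinants obtained, those with more than $L/2$ rows from $M'$ vanish. Each of the others has at least $L/2$ rows from $M-M'$. Therefore
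\[
|\det M|\le2^L\,L!\,(2R)^L\varepsilon^{L/2}\le(4LR)^L\varepsilon^{L/2}.
\]
On the other hand $\det M\ne0$, and $h(\det M)\le Lh(M)+L\log L$ by \eqref{eq:poly}. Liouville's inequality gives
\[
|\det M|\ge(RL^D)^{-L}.
\]
Hence $\varepsilon^{-1/2}\le(4L)^{2D}R^2$. Now $4L\le4S(T+1)^n\le K^{2nT}$, so $(4L)^{2D}\le e^{4nU}$. Taking logarithms, we obtain
\[
\frac{c}{8n}\le4n+46n^3,
\]
and so $c\le400n^4$. This contradicts $c\ge(5n)^4$. Theorem~\ref{th:red} is proved, and with it Theorems~\ref{th:main} and~\ref{th:intro}.\qed

\end{document}
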